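\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
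\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\com}{\mathrm{com}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pop}{\mathrm{pop}}
\newcommand{\dis}{\mathrm{disp}}
\DeclareMathOperator{\tr}{tr}

\title[The master equation for MFGC by gradient descent]{A short proof of well-posedness of the master equation for monotone mean field games of controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jackson and M\'esz\'aros proved that the master equation of a mean field game of controls has a unique classical solution when the data are displacement semi-monotone or Lasry--Lions monotone. Their theorem allows common noise and assumes nothing about the fixed-point map created by the interaction through the controls. We give a short, self-contained proof, under weaker regularity hypotheses. The solution is obtained as the limit of the costs produced when every player runs gradient descent on her own control. The iterates are explicit, and one contraction estimate bounds their derivatives. The proof uses no $N$-player system, solves no linearized forward-backward system, and never differentiates the fixed-point map.
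\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{The master equation for MFGC}

In a mean field game of controls (MFGC), the cost of a player depends on the joint distribution $\mu$ of the states and actions of the population. The game is specified by a Lagrangian $L(x,a,\mu)$, a terminal cost $G(x,m)$, a horizon $T>0$ and a common noise intensity $\sigma_0\ge0$. Here $x,a\in\R^d$, $\mu\in\cP_2(\R^{2d})$ and $m\in\cP_2(\R^d)$. Let
\[
H(x,p,\mu)=\sup_{a\in\R^d}\{-a\cdot p-L(x,a,\mu)\}.
\]
If states and momenta have joint law $\nu$, then the actions are consistent with $\mu$ when
\begin{equation}\label{def.Phi}
\mu=\big((x,p)\mapsto(x,-D_pH(x,p,\mu))\big)_\#\nu .
\end{equation}
Write $\mu=\Phi(\nu)$ for the solution (see Lemma \ref{lem.Phi}) and $\widehat H(x,p,\nu)=H(x,p,\Phi(\nu))$. The master equation for $U:[0,T]\times\R^d\times\cP_2(\R^d)\to\R$ reads
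\begin{equation}\label{ME}\tag{ME}
\begin{cases}
-\partial_tU-\Delta_{\id}U-\sigma_0\Delta_{\com}U+\widehat H(x,D_xU,\nu_{t,m})\\[3pt]
\displaystyle\qquad+\int_{\R^d}D_p\widehat H\big(y,D_xU(t,y,m),\nu_{t,m}\big)\cdot D_mU(t,x,m,y)\,m(dy)=0,\\[3pt]
U(T,x,m)=G(x,m),
\end{cases}
\end{equation}
where $\nu_{t,m}=(\Id,D_xU(t,\cdot,m))_\#m$ and
\begin{align*}
\Delta_{\id}U&=\Delta_xU+\int\tr D_{ym}U(t,x,m,y)\,m(dy),\\
\Delta_{\com}U&=\Delta_{\id}U+2\int\tr D_{xm}U(t,x,m,y)\,m(dy)+\iint\tr D_{mm}U(t,x,m,y,y')\,m(dy)\,m(dy').
\end{align*}
The usual constructions of classical solutions differentiate the coefficients of the equation several times. This is an obstacle here, because $\widehat H$ is known only implicitly.

\subsection*{Gradient descent on the controls}

Consider the following way of searching for an equilibrium. All players start with the zero control. In each round, every player computes the gradient $F$ of her cost with respect to her own control, treating the behavior of the population as given, and takes a small step against it:
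\begin{equation}\label{intro.iteration}
\alpha^{n+1}=\alpha^n-\eps F(\alpha^n).
\end{equation}
A round consists of compositions with $D_xL$, $D_aL$, $D_xG$ and of integrations. Nothing is inverted, so $\alpha^n$ is a smooth function of the initial position $x$ and the initial distribution $m$, by the chain rule. We will see that on a short horizon its derivatives are bounded uniformly in $n$, and that the corresponding costs converge to a solution of \eqref{ME}.

\subsection*{Related literature}

\textit{Standard mean field games.} When the interaction is through the states only, global classical solutions were constructed under Lasry--Lions monotonicity in \cite{CDLL,CCD,CD}, and under displacement monotonicity in \cite{GMMZ,BMM}. These works differentiate the equilibrium in the initial measure by solving linearized forward-backward systems. A general local theory of this kind is given in \cite{MZZ}.

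\smallskip\noindent
\textit{Mean field games of controls.} Propagation of monotonicity and global well-posedness were studied in \cite{MZ,LLMS} under smoothness hypotheses on $\Phi$ or $\widehat H$, and weak solutions in \cite{LLMW}. The theorem proved below is due to Jackson and M\'esz\'aros \cite{JM}. They estimate three derivatives of the $N$-player fixed-point maps and of the solutions of the $N$-player Nash systems, with a rate in $N$ for each pattern of indices, and then let $N\to\infty$. Li, Liao, Liu and Mou \cite{LLLM} recently took a second route to classical solutions. They prove that $\widehat H$ inherits the smoothness of the data and then apply the theorem of \cite{LLMS}. The operator $F$ appears in the work of Meynard \cite{Mey1}, who uses its monotonicity to compute equilibria by extragradient methods; see also \cite{Mey2} for gradient descent in potential games.

\subsection*{Main results and the novelties of the approach}

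The precise statements are Theorems \ref{thm.disp} and \ref{thm.LL}.

\begin{theorem}[Informal summary]
Let $L$ and $G$ be sufficiently regular, with $L$ uniformly convex in the control. Then \eqref{ME} has exactly one classical solution in each of the following cases.
\begin{enumerate}
\item The data are displacement semi-monotone, and $T$ is below a threshold determined by the semi-monotonicity constants. The threshold is infinite for displacement monotone data.
\item The data are Lasry--Lions monotone and satisfy a Lipschitz condition in $x$, and $T$ is arbitrary.
\end{enumerate}
\end{theorem}

What is new is the use of \eqref{intro.iteration} to prove regularity. The argument has four steps.

\smallskip\noindent
\textit{Step 1 - one contraction estimate.} On a short horizon, the linearization of \eqref{intro.iteration} contracts the mean square over the population. It also contracts the supremum norm of each single player, up to an error controlled by that mean square (Lemma \ref{lem.contraction}).

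\smallskip\noindent
\textit{Step 2 - uniform in $n$ estimates.} Each derivative of $\alpha^n$ obeys the linearized recursion, with a source built from derivatives that have already been estimated. So Step 1 bounds them all (Proposition \ref{prop.uniform}). This replaces Sections 3 and 4 and both appendices of \cite{JM}. On the second route, it replaces both the differentiation of $\widehat H$ and the local theory of linearized systems.

\smallskip\noindent
\textit{Step 3 - existence via compactness.} The costs converge to a local solution, which lies in the same regularity class as $G$. The time step depends on $G$ through a single Lipschitz constant, and displacement semi-monotonicity bounds that constant a priori.

\smallskip\noindent
\textit{Step 4 - the Lasry--Lions case.} As in \cite{JM}, we reduce to Step 3 by propagating monotonicity and bounding $D_{xx}U$. We obtain the latter bound from a coupling by reflection.

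\smallskip
Several ingredients are borrowed. The damped iteration for strongly monotone maps is Zarantonello's \cite{Zar}. Proving smoothness of a fixed point from bounds on the iterates is a classical device of invariant manifold theory \cite[Chapter 6]{Hen}. Lemma \ref{lem.Phi} is known, see \cite{JM,Mey1,LLLM}, and the passage from mean square to uniform bounds in Step 1 has a static counterpart in the proof of \cite[Theorem 3.3]{LLLM}. We read off the time derivative from the flow property as in \cite{BLPR,CCD}, and continue local solutions as in \cite{CCD,CD,GMMZ}. The two monotonicity computations are the standard ones, see \cite{LL,Ahu}. Reflection coupling is due to Lindvall and Rogers \cite{LR}, and was used for Hessian bounds on value functions by Conforti \cite{Con}. Apart from basic stochastic and Wasserstein calculus, the only result we use without proof is It\^o's formula \eqref{ito}. The estimates of \cite{JM} on the Nash system, which are of independent interest, are neither used nor recovered.

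\subsection*{The structure of the rest of the paper}
Section \ref{sec.notation} contains the hypotheses and the main theorems. Steps 1 to 4 are carried out in Sections \ref{sec.step} to \ref{sec.LL}, respectively.

\section{Notation, assumptions and main results}\label{sec.notation}

\subsection{Notation}

The space $\cP_2(\R^k)$ carries the $2$-Wasserstein distance $\bd_2$, and $M_p(m)=\int|x|^p\,m(dx)$. Matrices carry the operator norm. We call $(x,m)$ an \emph{atomic pair} if $m(\{x\})>0$. Atomic pairs are dense in $\R^d\times\cP_2(\R^d)$.

A function $f(z,\mu)$ is $C^1$ if $f$, $D_zf$ and the Lions derivative $D_\mu f(z,\mu,y)$ are jointly continuous; see \cite[Vol.~I, Chapter 5]{CD}. Below, $D_\mu f$ always grows at most linearly in $y$, locally uniformly in $(z,\mu)$. Among continuous functions with this growth, the derivatives are characterized by the identity
\begin{equation}\label{ftc}
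f(z_1,\mu_1)-f(z_0,\mu_0)=\int_0^1\Big(D_zf(z_u,\mu_u)\cdot(z_1-z_0)+\E\big[D_\mu f(z_u,\mu_u,\xi_u)\cdot(\xi_1-\xi_0)\big]\Big)du,
\end{equation}
required along all affine paths $(z_u,\xi_u)$ with $\xi_u\in L^2$ of law $\mu_u$. The function $f$ is $C^2$ if $f$, $D_zf$ and $D_\mu f$ are $C^1$. The two mixed derivatives then agree up to transposition, so a $C^2$ function of $(x,m)$ has \emph{six derivatives}, which we always list in the order
\begin{equation}\label{six}
D_x,\quad D_m,\quad D_{xx},\quad D_{xm},\quad D_{ym},\quad D_{mm}.
\end{equation}
``Bounded'' and ``Lipschitz'' refer to all variables, including $y$ and $y'$. A function $V(t,x,m)$ is $C^{1,2,2}$ if $V$, $\partial_tV$ and the six derivatives are jointly continuous.

Let $I=[0,1]$ with Lebesgue measure; we think of $i\in I$ as the label of a player. Let $\Omega$ be the product of $I$ with two copies of $d$-dimensional Wiener space. Its points are $(i,\omega)$ with $\omega=(\omega^1,\omega^0)$, the two coordinate processes are $W$ and $W^0$, and
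\[
B=\sqrt2\,W+\sqrt{2\sigma_0}\,W^0 .
\]
The $\sigma$-field $\cF_s$ is generated by $i$ and the paths up to time $s$. We realize $\E_s=\E[\,\cdot\,|\cF_s]$ by integrating out the increments of $\omega$ after time $s$. We write $\E^0$ and $\cL^0$ for expectation and law in $(i,\omega^1)$, with $\omega^0$ frozen. Thus $\E_s$ and $\E^0$ are defined at every point, and they commute. A tilde denotes evaluation at an independent copy of $(i,\omega^1)$, with the same $\omega^0$, and $\wt\E^0$ integrates out that copy. The norm of $L^2(\Omega)$ is $\|\cdot\|_2$.

For a square-integrable random vector $Z$ we put $f[Z]=f(Z,\cL^0(Z))$. If $f$ is $C^1$ with bounded derivatives, the derivative of $f[Z]$ in the direction $\zeta$ is
\begin{equation}\label{linearization}
f'[Z]\zeta=D_zf[Z]\,\zeta+\wt\E^0\big[D_\mu f(Z,\cL^0(Z),\wt Z)\,\wt\zeta\,\big].
\end{equation}
We call the first term \emph{local} and the second \emph{nonlocal}.

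Let $\bH_t$ be the Hilbert space of progressively measurable $\R^d$-valued processes on $[t,T]$, with $\|w\|_\bH^2=\E\int_t^T|w_s|^2ds$. We use the following case of It\^o's formula along conditional laws \cite[Vol.~II, Theorem 4.17]{CD}. Let $V\in C^{1,2,2}$ have bounded second derivatives. Let $dX=\alpha\,ds+dB$ and $dY=\beta\,ds+dB$ on $[t,T]$, with $\alpha,\beta\in\bH_t$ and $X_t,Y_t\in L^2(I)$, and let $m_s=\cL^0(X_s)$. Then
\begin{equation}\label{ito}
V(s,Y_s,m_s)-\int_t^s\Big((\partial_t+\Delta_{\id}+\sigma_0\Delta_{\com})V+\beta_r\cdot D_xV+\wt\E^0\big[\wt\alpha_r\cdot D_mV(\cdot,\wt X_r)\big]\Big)(r,Y_r,m_r)\,dr
\end{equation}
is a martingale.

\subsection{Monotonicity and regularity assumptions}

For the Lagrangian we write $z=(x,a)$.

\begin{definition}
Let $\cR$ be the class of $C^2$ functions $f(z,\mu)$ such that $D_\mu f$ is bounded and the second derivatives are bounded and Lipschitz. We call $f$ \emph{regular} if $f$ and the components of $D_zf$ belong to $\cR$.
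\end{definition}

\begin{assumption}[Regularity]\label{a.reg}
$L$ and $G$ are regular, and $D_{aa}L\ge c\,\Id$ for some $c>0$.
\end{assumption}

\begin{assumption}[Regularity + Lipschitz]\label{a.lip}
Assumption \ref{a.reg} holds, $D_xG$ is bounded, and $|D_xH(x,p,\mu)|\le C(1+|p|)$.
\end{assumption}

\begin{assumption}\label{a.fp}
For some $C_{L,a}>0$ and $C_{L,x}\ge0$, all $Z=(X,\alpha)$ and $Z'=(X',\alpha')$ in $L^2(I)$ satisfy
\begin{equation}\label{mon.L}
\E\big[(D_zL[Z]-D_zL[Z'])\cdot(Z-Z')\big]\ge C_{L,a}\|\alpha-\alpha'\|_2^2-C_{L,x}\|X-X'\|_2^2 .
\end{equation}
\end{assumption}

\begin{assumption}[Displacement semi-monotonicity]\label{a.disp}
Assumption \ref{a.fp} holds, and there is $C_G\ge0$ such that
\begin{equation}\label{mon.G}
\E\big[(D_xG[X]-D_xG[X'])\cdot(X-X')\big]\ge-C_G\|X-X'\|_2^2\qquad\text{for all }X,X'\in L^2(I),
\end{equation}
and $C_{\dis}:=C_{L,a}-TC_G-\frac{T^2}{2}C_{L,x}>0$.
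\end{assumption}

Inequalities like \eqref{mon.L} and \eqref{mon.G} involve only joint laws, and every law can be realized on $I$. So they also hold under $\E^0$ for random vectors on $\Omega$, and hence under $\E$.

\begin{assumption}[Lasry--Lions monotonicity]\label{a.LL}
Both $f=L$ and $f=G$ satisfy
\begin{equation}\label{mon.LL}
\int\big(f(z,\mu)-f(z,\mu')\big)\,(\mu-\mu')(dz)\ge0\qquad\text{for all }\mu,\mu' .
\end{equation}
\end{assumption}

The two kinds of monotonicity are linked by a well-known computation.

\begin{lemma}\label{lem.LLtoD}
Let $f$ be $C^2$ with bounded second derivatives and satisfy \eqref{mon.LL}. If $Z_u=Z_0+u\zeta$ in $L^2(I)$, then
\[
\E\big[(D_zf[Z_1]-D_zf[Z_0])\cdot\zeta\big]\ge\int_0^1\E\big[D_{zz}f[Z_u]\zeta\cdot\zeta\big]du .
\]
In particular, Assumptions \ref{a.reg} and \ref{a.LL} imply Assumption \ref{a.fp}.
\end{lemma}

\begin{proof}
Let $\phi(u,v)=\E f(Z_u,\cL(Z_v))$. By \eqref{mon.LL}, the continuous function $\partial_2\partial_1\phi$ has a nonnegative integral over each square $[u,v]^2$, so it is nonnegative on the diagonal. Thus $\partial_1\phi(1,1)-\partial_1\phi(0,0)\ge\int_0^1\partial_1^2\phi(u,u)\,du$, which is the stated inequality. For the last assertion, Young's inequality gives $D_{zz}L\,\zeta\cdot\zeta\ge\frac c2|\zeta^a|^2-C|\zeta^x|^2$ for $\zeta=(\zeta^x,\zeta^a)$.
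\end{proof}

\subsection{Main results}

As in \cite{JM}, a \emph{classical solution} is a $C^{1,2,2}$ function that solves \eqref{ME} at every point, has bounded $D_{xx}U$, $D_{xm}U$, $D_{ym}U$, $D_{mm}U$, and obeys $|U|\le C(1+|x|^2+M_1(m))$.

\begin{theorem}[Displacement semi-monotone data]\label{thm.disp}
Under Assumptions \ref{a.reg} and \ref{a.disp}, equation \eqref{ME} has exactly one classical solution $U$. Moreover, $U(t,\cdot,\cdot)$ is regular for every $t$.
\end{theorem}

\begin{theorem}[Lasry--Lions monotone data]\label{thm.LL}
Under Assumptions \ref{a.lip} and \ref{a.LL}, the same conclusions hold for every $T>0$.
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 2.9 and 2.10]{JM}. There $L$ and $G$ are $C^5$, with $D_\mu L$, $D_mG$ and all derivatives of orders two to five bounded. Orders two to four already make them regular. The coercivity and lower bounds, the smoothness of $H$ and the conditions on flat derivatives assumed in \cite{JM} are not needed. Also, the proof of Theorem \ref{thm.disp} is unchanged if $\sqrt2\,W$ is replaced by $\sqrt{2\sigma}\,W$, and the term $\Delta_{\id}U$ in \eqref{ME} by $\sigma\Delta_{\id}U$, for any $\sigma\ge0$.
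\end{remark}

\section{Analysis of the gradient step}\label{sec.step}

Assumptions \ref{a.reg} and \ref{a.fp} are in force from now on. Set
\[
\gamma=\min\{c,C_{L,a}\},\qquad K=\|D_{zz}L\|_\infty+\|D_\mu D_zL\|_\infty\ge\gamma,\qquad\eps=\gamma/K^2 .
\]
Suppose that $M$ is a $K$-Lipschitz map of a Hilbert space with $\langle Mv-Mv',v-v'\rangle\ge\gamma\|v-v'\|^2$. Expanding the square shows that
\begin{equation}\label{damping}
\operatorname{Lip}(\Id-\eps M)\le(1-2\gamma\eps+K^2\eps^2)^{1/2}\le1-\gamma\eps/2 .
\end{equation}

\subsection{The fixed-point map}

The next lemma is all that we need to know about $\Phi$.

\begin{lemma}\label{lem.Phi}
For each $\nu\in\cP_2(\R^{2d})$, equation \eqref{def.Phi} has a unique solution $\Phi(\nu)\in\cP_2(\R^{2d})$. The maps $\Phi$ and $D_pH$ are Lipschitz. If $X,\alpha,P$ are square-integrable and $D_aL(X,\alpha,\cL(X,\alpha))+P=0$, then $\cL(X,\alpha)=\Phi(\cL(X,P))$.
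\end{lemma}

\begin{proof}
By convex duality, $a=-D_pH(x,p,\mu)$ is the unique solution of $D_aL(x,a,\mu)+p=0$. It is Lipschitz in $(x,p,\mu)$, because $D_{aa}L\ge c\,\Id$ and $D_aL$ is Lipschitz. Let $(X,P)$ have law $\nu$. Then $\mu$ solves \eqref{def.Phi} if and only if $\mu=\cL(X,\alpha)$ for a zero $\alpha\in L^2$ of $M\alpha=D_aL(X,\alpha,\cL(X,\alpha))+P$. By \eqref{mon.L} with $X=X'$ and \eqref{damping}, the map $\Id-\eps M$ is a contraction. It is Lipschitz in the parameter $(X,P)\in L^2$, hence so is its unique fixed point.
\end{proof}

Given a function $U$ with $D_xU$ Lipschitz in $(x,m)$, uniformly in $t$, define
\[
\mu^U(t,m)=\Phi\big((\Id,D_xU(t,\cdot,m))_\#m\big),\qquad a^U(t,x,m)=-D_pH\big(x,D_xU(t,x,m),\mu^U(t,m)\big).
\]
Both maps are Lipschitz in $(x,m)$, uniformly in $t$, and they are jointly continuous if $D_xU$ is. By \eqref{def.Phi}, $\mu^U(t,m)=(\Id,a^U(t,\cdot,m))_\#m$. Put
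\begin{equation}\label{def.N}
\begin{aligned}
\cN(s,r,x,m)={}&(\Delta_{\id}+\sigma_0\Delta_{\com})U(s,x,m)+L\big(x,a^U(r,x,m),\mu^U(r,m)\big)\\
&+a^U(r,x,m)\cdot D_xU(s,x,m)+\int a^U(r,y,m)\cdot D_mU(s,x,m,y)\,m(dy).
\end{aligned}
\end{equation}
With this notation, the differential equation in \eqref{ME} is $-\partial_tU(t,x,m)=\cN(t,t,x,m)$.

\subsection{The contraction estimate}

Fix $t\in[0,T]$ and $\xi\in L^2(\cF_t)$. To a control $\alpha\in\bH_t$ we associate
\begin{equation}\label{system}
\begin{aligned}
X_s&=\xi+\int_t^s\alpha_r\,dr+B_s-B_t,& Z_s&=(X_s,\alpha_s),\\
P_s&=\E_s\Big[D_xG[X_T]+\int_s^TD_xL[Z_r]\,dr\Big],\qquad& F_s&=D_aL[Z_s]+P_s .
\end{aligned}
\end{equation}
The process $F=F(\alpha)$ is the gradient of a player's cost. Indeed, if $v\in\R^d$, $w\in\bH_t$ and $\zeta_s=v+\int_t^sw$, then
\begin{equation}\label{gradient}
\E\Big[\int_t^TD_zL[Z_s]\cdot(\zeta_s,w_s)\,ds+D_xG[X_T]\cdot\zeta_T\Big]=\E[P_t]\cdot v+\E\int_t^TF_s\cdot w_s\,ds .
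\end{equation}
This follows from Fubini's theorem and the tower property alone, so it remains true when the measure arguments of $L$ and $G$ are replaced throughout by another adapted square-integrable flow.

The gradient step is $\Gamma(\alpha)=\alpha-\eps F(\alpha)$. Its derivative in the direction $w$ is
\[
\cT w=w-\eps\cM w-\eps\cE w,
\]
where $(\cM w)_s=(D_aL)'[Z_s](0,w_s)$ and
\[
(\cE w)_s=(D_aL)'[Z_s]\big({\textstyle\int_t^sw},0\big)+\E_s\Big[(D_xG)'[X_T]{\textstyle\int_t^Tw}+\int_s^T(D_xL)'[Z_r]\big({\textstyle\int_t^rw},w_r\big)\,dr\Big].
\]
Let $\cT^{\loc}$ be the same operator with all the nonlocal terms of \eqref{linearization} deleted. Besides $\|\cdot\|_\bH$, we measure processes by
\[
\|w\|_{\pop}=\sup_{s,\omega^0}\big(\E^0|w_s|^2\big)^{1/2}\qquad\text{and}\qquad|w|_i=\sup_{s,\omega}|w_s(i,\omega)|,\quad i\in I .
\]
These are true suprema. We use them only when $Z$ and $w$ are defined everywhere and $\E^0|Z_s|^2$ is everywhere finite.

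Let $\Lambda(G)$ be the Lipschitz constant of $X\mapsto D_xG[X]$ on $L^2(I)$, and fix $\Lambda\ge\Lambda(G)$. \emph{Until the end of Section \ref{subsec.local} we assume that}
\begin{equation}\label{short}
T\le\tau(\Lambda):=\frac{\gamma}{4(3K+\Lambda)} .
\end{equation}
Constants $C$ may depend on $d$, $\sigma_0$ and all the bounds on $L$ and $G$, but not on $t$ or on the index $n$ of the iteration.

\begin{lemma}\label{lem.contraction}
With $\theta=1-\gamma\eps/4$, we have, for every $i\in I$,
\[
\|\cT w\|_\bH\le\theta\|w\|_\bH,\qquad\|\cT w\|_{\pop}\le\theta\|w\|_{\pop},\qquad|\cT^{\loc}w|_i\le\theta|w|_i,\qquad|\cT w|_i\le\theta|w|_i+C\|w\|_{\pop}.
\]
\end{lemma}

\begin{proof}
Freeze $s$ and $\omega^0$, and work in $L^2$ of the variables $(i,\omega^1)$. There $(D_zL)'[Z_s]$ has norm at most $K$, and $(D_xG)'[X_T]$ has norm at most $\Lambda$. Differentiating \eqref{mon.L} with $X=X'$ gives $\E^0[(\cM w)_s\cdot w_s]\ge\gamma\E^0|w_s|^2$. By \eqref{damping}, $\Id-\eps\cM$ has norm at most $1-\gamma\eps/2$ for both $\|\cdot\|_\bH$ and $\|\cdot\|_{\pop}$. For either norm, each of $\int_t^s$, $\int_s^T$, $\int_t^T$ has norm at most $T\le1$, and $\E_s$ has norm at most $1$ by Jensen's inequality. So $\cE$ has norm at most $(K+\Lambda+2K)T\le\gamma/4$. This proves the first two bounds.

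The third follows in the same way, with $\R^d$ in place of $L^2$, from the pointwise inequalities
\[
D_{aa}L\ge\gamma\,\Id,\qquad|D_{zz}L|\le K,\qquad|D_{xx}G|\le\Lambda .
\]
Only the last needs proof, and it suffices to consider an atomic pair $(x,m)$. Take $X\in L^2(I)$ of law $m$, a set $S\subset\{X=x\}$ of measure $p>0$, and a unit vector $v$. The norm of $(D_xG)'[X](v1_S)$ is at most $\Lambda\sqrt p$. Its local term has norm $|D_{xx}G(x,m)v|\sqrt p$, and its nonlocal term is $O(p)$. Divide by $\sqrt p$ and let $p\to0$.

Finally, the nonlocal terms have bounded kernels, so $|\cT w-\cT^{\loc}w|_i\le C\|w\|_{\pop}$.
\end{proof}

\begin{corollary}\label{cor.zero}
The map $F$ has a unique zero $\alpha^{t,\xi}$ in $\bH_t$. The iterates $\Gamma^n(0)$ converge to it, and $\|\Gamma^n(0)\|_\bH\le C(1+\|\xi\|_2)$.
\end{corollary}

\begin{proof}
Integrating the first bound of Lemma \ref{lem.contraction} along segments shows that $\Gamma$ is a $\theta$-contraction. Also $\|\Gamma(0)\|_\bH\le C(1+\|\xi\|_2)$.
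\end{proof}

\begin{corollary}\label{cor.recursion}
Let $w^0=0$ and $w^{n+1}=\cS_nw^n+r^n$. Suppose that the $\cS_n$ are all of the form $\cT$, or all of the form $\cT^{\loc}$, along processes $Z$ that may depend on $n$. If $\rho\in L^2(I)$ and $|r^n|_i\le\rho(i)$ for all $n$ and $i$, then
\[
|w^n|_i\le C\big(\rho(i)+\|\rho\|_2\big)\qquad\text{for all $n$ and all }i\in I .
\]
\end{corollary}

\begin{proof}
In the first case $\|w^{n+1}\|_{\pop}\le\theta\|w^n\|_{\pop}+\|\rho\|_2$, so $\|w^n\|_{\pop}\le\|\rho\|_2/(1-\theta)$. Hence in both cases $|w^{n+1}|_i\le\theta|w^n|_i+C\|\rho\|_2+\rho(i)$.
\end{proof}

\section{Uniform in $n$ estimates}\label{sec.uniform}

\subsection{The iterates as functions of the initial data}

A \emph{field} is a Borel function $Z(x,m)$ of $(x,m,\omega)$; it does not depend on the label. Given $f(z,\mu)$, we define a new field by
\[
f\langle Z\rangle(x,m)=f\big(Z(x,m),\mu(m)\big),\qquad\mu(m)=\cL^0\big(Z(\xi,m)\big),
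\]
where $\xi\in L^2(I)$ is any random vector of law $m$. Fix $t$. Starting from $\alpha^0=0$, define fields indexed by $s\in[t,T]$:
\begin{equation}\label{iteration}
\begin{gathered}
X^n_s=x+\int_t^s\alpha^n_r\,dr+B_s-B_t,\qquad Z^n_s=(X^n_s,\alpha^n_s),\qquad
P^n_s=\E_s\Big[D_xG\langle X^n_T\rangle+\int_s^TD_xL\langle Z^n_r\rangle\,dr\Big],\\
F^n_s=D_aL\langle Z^n_s\rangle+P^n_s,\qquad\alpha^{n+1}_s=\alpha^n_s-\eps F^n_s .
\end{gathered}
\end{equation}
By induction, these fields depend on $\omega$ only through its increments on $[t,s]$, and they are bounded by $C_n(1+|x|+M_2(m)^{1/2}+\|\omega\|_\infty)$. In particular, all the integrals exist for every $\omega$.

Now let $\xi\in L^2(\cF_t)$, and let $m=\cL^0(\xi)$, which may be random. With $\omega^0$ frozen, $\xi$ has law $m$ and is independent of the increments of $W$ after $t$. So $f\langle Z^n_s\rangle(\xi,m)=f[Z^n_s(\xi,m)]$. Moreover, $\E_s$ commutes with the substitution of $(\xi,m)$. Comparing \eqref{iteration} with \eqref{system}, we obtain
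\begin{equation}\label{substitution}
\alpha^n\big(\xi,\cL^0(\xi)\big)=\Gamma^n(0)\qquad\text{for every }\xi\in L^2(\cF_t).
\end{equation}

\subsection{Estimates on the derivatives}

\begin{proposition}\label{prop.uniform}
The fields $Z^n_s$, $P^n_s$ and $F^n_s$ are $C^2$ in $(x,m)$. Their six derivatives are bounded and Lipschitz, uniformly in $n$, $t$, $s$ and $\omega$.
\end{proposition}

The proof rests on the fact that the chain rule is triangular for the order \eqref{six}. Given $f$ and $Z$, set $A=D_zf\langle Z\rangle(x,m)$. For a random function $\zeta$ on $\R^d$, set
\[
\cK_y\zeta=\wt\E^0\big[D_\mu f\big(Z(x,m),\mu(m),\wt Z(y,m)\big)\,\wt\zeta(y)\big],\qquad\cK\zeta=\int\cK_y\zeta\;m(dy).
\]

\begin{lemma}\label{lem.chain}
Let $f\in\cR$. Let $Z$ be a field with $|Z(0,\delta_0)|\le C(1+\|\omega\|_\infty)$ that is $C^2$ in $(x,m)$, with six derivatives bounded uniformly in $\omega$. Then $g=f\langle Z\rangle$ is $C^2$ and, omitting the argument $m$,
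\begin{equation}\label{table}
\begin{aligned}
D_xg&=A\,D_xZ(x),\\
D_mg&=A\,D_mZ(x,y)+\cK D_mZ(\cdot,y)+\cK_yD_xZ,\\
D_{xx}g&=A\,D_{xx}Z(x)+Q,\\
D_{xm}g&=A\,D_{xm}Z(x,y)+Q,\\
D_{ym}g&=A\,D_{ym}Z(x,y)+\cK D_{ym}Z(\cdot,y)+\cK_yD_{xx}Z+Q,\\
D_{mm}g&=A\,D_{mm}Z(x,y,y')+\cK D_{mm}Z(\cdot,y,y')+\cK_yD_{xm}Z(\cdot,y')+\cK_{y'}D_{xm}Z(\cdot,y)+Q .
\end{aligned}
\end{equation}
Each $Q$ is a finite sum of averages, over copies of $(i,\omega^1)$, of products of one second derivative of $f$ and two first derivatives of $Z$. In these products, $Z$ and its derivatives are evaluated at $x$, $y$, $y'$ or copies of $\xi$.
\end{lemma}

\begin{proof}
Freeze $\omega^0$. Let $\xi_u=\xi+u\eta$ in $L^2(I)$ and $m_u=\cL(\xi_u)$. The curve $u\mapsto Z(\xi_u,m_u)$ has velocity
\[
D_xZ(\xi_u,m_u)\,\eta+\int_ID_mZ(\xi_u,m_u,\xi_u(j))\,\eta(j)\,dj .
\]
This is dominated by $C(|\eta|+\|\eta\|_2)$, so the curve is $C^1$ in $L^2$. Its law is $\mu(m_u)$. Composing with $f$ and applying Fubini's theorem gives the first two lines of \eqref{table}.

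Now differentiate these two lines by the product rule. The coefficient $A$ and the kernel of $\cK_y$ are differentiated in the way just described, which produces terms of type $Q$. The dependence of $\cK$ on the measure of integration is handled by
\[
D_m\Big(\int\phi(v,m)\,m(dv)\Big)(y')=D_v\phi(y',m)+\int D_m\phi(v,m,y')\,m(dv),
\]
whose first term contributes $\cK_{y'}D_{xm}Z(\cdot,y)$ and a term of type $Q$. All other terms arise when the derivative falls on $D_xZ$ or $D_mZ$, and they are the remaining ones displayed. Differentiation under the averages, and continuity of the results, follow by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.uniform}]
We apply Lemma \ref{lem.chain} to $f=D_aL$, $D_xL$ and $D_xG$, all of whose first and second derivatives are bounded and Lipschitz. By induction on $n$, the fields \eqref{iteration} are $C^2$, with derivatives bounded by constants that may depend on $n$. By \eqref{iteration} and \eqref{table}, it suffices to prove the uniform estimates for $\alpha^n$.

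Let $\partial$ be a coordinate of one of the six derivatives, and let $\by$ denote its extra variables (none, $y$, or $(y,y')$). Given $(x,m,\by)$, choose $\xi\in L^2(I)$ of law $m$ with $\xi(0)=x$. This is possible because a single label has measure zero. Put $w^n=\partial\alpha^n(\xi,m,\by)$. After the substitution $x=\xi$, the terms with $A$ and $\cK$ in \eqref{table} are the local and nonlocal terms of \eqref{linearization}. So differentiating \eqref{iteration} gives
\begin{equation}\label{recursion}
w^0=0,\qquad w^{n+1}=\cS_nw^n+r^n .
\end{equation}
Here $\cS_n$ is $\cT^{\loc}$ for $D_x$, $D_{xx}$, $D_{xm}$, and $\cT$ for $D_m$, $D_{ym}$, $D_{mm}$, computed along $Z^n(\xi,m)$. For $D_x$, the source $r^n$ comes from the identity matrix in $D_xX^n_s=\Id+\int_t^sD_x\alpha^n$. In the other cases, it comes from the terms with $\cK_y$, $\cK_{y'}$ and $Q$. Thus $r^n$ is always a finite sum of averages and time integrals of products, whose factors are derivatives of the three functions $f$ and derivatives of $Z^n$ that \emph{precede} $\partial$ in \eqref{six}.

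\smallskip\noindent
\textbf{Step 1: boundedness.} We go through \eqref{six} in order. If the preceding derivatives are uniformly bounded, then $|r^n|_i\le C$. Corollary \ref{cor.recursion} gives $|w^n|_i\le C$ for every $i$. At $i=0$, this says that $|\partial\alpha^n_s(x,m,\by)|\le C$.

\smallskip\noindent
\textbf{Step 2: Lipschitz continuity.} By Step 1, $Z^n_s$ and its first derivatives are uniformly Lipschitz. We go through the four second derivatives in order. Given a second point $(\bar x,\bar m,\bar\by)$, choose $(\xi,\bar\xi)$ to be an optimal coupling of $m$ and $\bar m$, with $\xi(0)=x$ and $\bar\xi(0)=\bar x$. Mark the objects attached to the second point by a bar, and set
\[
\rho(i)=|\xi(i)-\bar\xi(i)|+\bd_2(m,\bar m)+|\by-\bar\by|,\qquad\text{so that }\|\rho\|_2\le2\rho(i)\text{ for all }i .
\]
Subtracting the two recursions \eqref{recursion} gives
\[
w^{n+1}-\bar w^{n+1}=\cS_n(w^n-\bar w^n)+\big\{(\cS_n-\bar\cS_n)\bar w^n+r^n-\bar r^n\big\}.
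\]
The processes $Z^n(\xi,m)$ and $Z^n(\bar\xi,\bar m)$ differ by at most $C\rho(i)$, so their conditional laws are within distance $C\|\rho\|_2$. Consequently, each coefficient of $\cS_n$ and each factor in $r^n$ is bounded, and changes between the two points by at most $C\rho(i)$ plus terms $C\rho(\tilde\imath)$ in labels $\tilde\imath$ that are averaged out. Since $\bar w^n$ is bounded, the expression in braces is at most $C\rho(i)$. Corollary \ref{cor.recursion} gives $|w^n-\bar w^n|_0\le C\rho(0)$, which is the required Lipschitz bound.
\end{proof}

\section{Existence via compactness}\label{sec.existence}

\subsection{The local solution}\label{subsec.local}

\begin{lemma}\label{lem.closure}
Let $f_n(x,m)$ be $C^2$ functions that converge on a dense set. Suppose that for each $R$, their six derivatives are bounded and Lipschitz on $\{|x|^2+M_2(m)\le R\}$, uniformly in $n$ and with no restriction on $y,y'$. Then $f_n$ converges everywhere to a $C^2$ function $f$, and the six derivatives converge pointwise to those of $f$.
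\end{lemma}

\begin{proof}
By \eqref{ftc}, the $f_n$ are equi-Lipschitz on these sets, so they converge everywhere. The domains are separable. Hence every subsequence has a further subsequence along which the six derivatives converge pointwise, with continuous limits. Pass to the limit in \eqref{ftc}, written for $f_n$, $D_xf_n$ and $D_mf_n$, by dominated convergence. This shows that $f$ is $C^2$ and that the limits are its derivatives. In particular, they do not depend on the subsequence.
\end{proof}

\begin{proposition}\label{prop.local}
If \eqref{short} holds, then \eqref{ME} has a classical solution $U$ such that $U(t,\cdot,\cdot)$ is regular for every $t$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the limit of the costs.} Using the fields \eqref{iteration} with initial time $t$, define the deterministic functions
\[
U^n(t,x,m)=\E\Big[\int_t^TL\langle Z^n_s\rangle(x,m)\,ds+G\langle X^n_T\rangle(x,m)\Big],\qquad V^n(t,x,m)=P^n_t(x,m).
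\]
Let $\xi\in L^2(\cF_t)$, and let $X,Z,P$ be given by \eqref{system} with $\alpha=\alpha^{t,\xi}$. The first derivatives of $L$ and $G$ are Lipschitz. So \eqref{substitution} and Corollary \ref{cor.zero} give
\begin{equation}\label{limit}
U^n\big(t,\xi,\cL^0(\xi)\big)\to\E_t\Big[\int_t^TL[Z_s]\,ds+G[X_T]\Big],\qquad V^n\big(t,\xi,\cL^0(\xi)\big)\to P_t\qquad\text{in }L^1,
\end{equation}
as well as $F^n(\xi,\cL^0(\xi))\to0$ in $\bH_t$. Take $\xi\in L^2(I)$ and restrict to the event $\{\xi=x\}$. We find that at every atomic pair $U^n$ and $V^n$ converge and $\|F^n(x,m)\|_\bH\to0$. The choice $\xi=0$ also shows that $V^n$ and $\|F^n\|_\bH$ are bounded at $(0,\delta_0)$, uniformly in $n$ and $t$. As $V^n$ and $F^n$ are uniformly Lipschitz by Proposition \ref{prop.uniform}, it follows that for all $(x,m)$
\begin{equation}\label{Fsmall}
\|F^n(x,m)\|_\bH\to0,\qquad|V^n(t,x,m)|+\|F^n(x,m)\|_\bH\le C\big(1+|x|+M_2(m)^{1/2}\big).
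\end{equation}

Now differentiate $U^n$, using \eqref{table} with $f=L$ and $f=G$. The only unbounded coefficient is $A$. It grows linearly, which justifies differentiation under the expectation, and the terms that contain it are summed by \eqref{gradient}. For each of the six derivatives, we get
\[
\partial U^n=\E\int_t^TF^n_s\cdot\partial\alpha^n_s\,ds+R^n_\partial .
\]
For $\partial=D_x$, the remainder $R^n_\partial$ is $V^n$. In the other five cases it consists of the terms with $\cK$, $\cK_y$, $\cK_{y'}$ and $Q$, which are uniformly bounded and Lipschitz by Proposition \ref{prop.uniform}. By that proposition and \eqref{Fsmall}, Lemma \ref{lem.closure} applies to both $U^n(t,\cdot,\cdot)$ and $V^n(t,\cdot,\cdot)$, and the integral above tends to zero. Let $U=\lim U^n$. Then $\partial U=\lim R^n_\partial$, and in particular $D_xU=\lim V^n$. Therefore $U(t,\cdot,\cdot)$ and $D_xU(t,\cdot,\cdot)$ belong to $\cR$, and $D_xU$ has linear growth, with bounds independent of $t$. Clearly $U(T,\cdot,\cdot)=G$.

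\smallskip\noindent
\textbf{Step 2: the flow property.} Let $\xi\in L^2(I)$ have law $m$, let $\alpha=\alpha^{t,\xi}$, and put $m_s=\cL^0(X_s)$. By the form of \eqref{system}, the restriction of $\alpha$ to $[s,T]$ is a zero of $F$ for the initial data $(s,X_s)$. So it equals $\alpha^{s,X_s}$. Applying \eqref{limit} at the times $t$ and $s$, we obtain
\begin{equation}\label{dpp}
U(t,\xi,m)=\E_t\Big[\int_t^sL[Z_r]\,dr+U(s,X_s,m_s)\Big],\qquad P_s=D_xU(s,X_s,m_s).
\end{equation}
Since $D_aL[Z_s]+P_s=0$, Lemma \ref{lem.Phi}, applied with $\omega^0$ frozen, shows that for almost every $s$
\begin{equation}\label{feedback}
\cL^0(Z_s)=\mu^U(s,m_s),\qquad\alpha_s=a^U(s,X_s,m_s)\qquad\text{a.s.}
\end{equation}

\smallskip\noindent
\textbf{Step 3: the equation.} Let $(x,m)$ be atomic and $t<s$. Apply \eqref{ito}, with $Y=X$, to the time-independent function $U(s,\cdot,\cdot)$. Together with \eqref{dpp}, \eqref{feedback} and \eqref{def.N}, this gives
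\begin{equation}\label{increment}
U(t,x,m)-U(s,x,m)=\int_t^s\E\big[\cN(s,r,X_r,m_r)\,\big|\,\xi=x\big]\,dr .
\end{equation}
We have $|\cN(s,r,x,m)|\le C(1+|x|^2+M_2(m))$ at all points, and $\|X_r\|_2\le C(1+\|\xi\|_2)$ by Corollary \ref{cor.zero}. So $U(\cdot,x,m)$ is Lipschitz for atomic pairs. By equicontinuity in $(x,m)$, it is continuous for all pairs. Lemma \ref{lem.closure}, applied to $U(t_n,\cdot,\cdot)$ with $t_n\to t$, shows that the six derivatives are continuous in $t$. They are uniformly Lipschitz in the other variables, hence jointly continuous. Thus $\cN$ is continuous.

Divide \eqref{increment} by $s-t$ and let $s\downarrow t$. Since $X_r\to\xi$ in $L^2$, the integrands are uniformly integrable, and the right time derivative of $U(\cdot,x,m)$ at $t$ is $-\cN(t,t,x,m)$. A continuous function with a continuous right derivative is $C^1$, so
\[
U(t,x,m)=G(x,m)+\int_t^T\cN(r,r,x,m)\,dr .
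\]
By density, this holds for all $(x,m)$. Hence $U$ is $C^{1,2,2}$ and solves \eqref{ME}. The bound $|U|\le C(1+|x|^2+M_1(m))$ holds because $D_mU$ and $D_{xx}U$ are bounded.
\end{proof}

\subsection{Verification and uniqueness}

We now drop the standing hypothesis \eqref{short}. Let $U$ be any classical solution on $[t,T]$, and let $\xi\in L^2(I)$ have law $m$. Since $a^U$ is continuous, and uniformly Lipschitz in $(x,m)$, Picard iteration gives a unique solution of
\[
dX_s=a^U(s,X_s,m_s)\,ds+dB_s,\qquad m_s=\cL^0(X_s),\qquad X_t=\xi .
\]
Put $\alpha_s=a^U(s,X_s,m_s)$ and $\mu_s=\mu^U(s,m_s)=\cL^0(X_s,\alpha_s)$. We call $(X,\alpha,\mu)$ the \emph{flow of $U$ from $(t,\xi)$}. For $\eta\in L^2(I)$ and $\beta\in\bH_t$, let
\[
J_\mu(\eta,\beta)=\E\Big[\int_t^TL(Y_s,\beta_s,\mu_s)\,ds+G(Y_T,m_T)\Big],\qquad dY_s=\beta_s\,ds+dB_s,\quad Y_t=\eta .
\]

\begin{lemma}\label{lem.verification}
We have $\E\,U(t,\eta,m)=\min_\beta J_\mu(\eta,\beta)$, and the minimum is attained by the feedback $\beta_s=a^U(s,Y_s,m_s)$. For this control and every $s\in[t,T]$,
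\begin{equation}\label{adjoint}
D_xU(s,Y_s,m_s)=-D_aL(Y_s,\beta_s,\mu_s)=\E_s\Big[D_xG(Y_T,m_T)+\int_s^TD_xL(Y_r,\beta_r,\mu_r)\,dr\Big].
\end{equation}
\end{lemma}

\begin{proof}
Let $p_s=D_xU(s,Y_s,m_s)$. By \eqref{ito} and \eqref{ME},
\[
J_\mu(\eta,\beta)-\E\,U(t,\eta,m)=\E\int_t^T\big(L(Y_s,\beta_s,\mu_s)+\beta_s\cdot p_s+H(Y_s,p_s,\mu_s)\big)\,ds .
\]
The integrand is nonnegative, and it vanishes for the stated feedback. The first equality in \eqref{adjoint} is the definition of $a^U$. At a minimizer the derivative of $J_\mu(\eta,\cdot)$ vanishes, so \eqref{gradient} with $v=0$ gives the second equality for almost every $s$. Both sides are continuous in $s$.
\end{proof}

\begin{corollary}\label{cor.unique}
If \eqref{short} holds, then \eqref{ME} has at most one classical solution.
\end{corollary}

\begin{proof}
With $\eta=\xi$, equation \eqref{adjoint} says that $F(\alpha)=0$. By Corollary \ref{cor.zero}, the flow from $(t,\xi)$ does not depend on the solution $U$. Neither, then, does $U(t,x,m)=\min_\beta J_\mu(x,\beta)$.
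\end{proof}

\subsection{Completing the proof of Theorem \ref{thm.disp}}

\begin{lemma}\label{lem.apriori}
Under Assumptions \ref{a.reg} and \ref{a.disp}, there is $\Lambda_*<\infty$ such that $\Lambda(U(t,\cdot,\cdot))\le\Lambda_*$ for every $t\in[0,T]$ and every classical solution $U$ on $[t,T]$.
\end{lemma}

\begin{proof}
Consider the flows of $U$ from $(t,\xi)$ and $(t,\xi')$, and write $\Delta$ for differences between them. By \eqref{adjoint}, each satisfies \eqref{system} with $F=0$ and $P_s=D_xU(s,X_s,m_s)$. Integration by parts gives
\[
\E[\Delta P_t\cdot\Delta\xi]=\E\big[\Delta(D_xG[X_T])\cdot\Delta X_T\big]+\E\int_t^T\Delta(D_zL[Z_s])\cdot\Delta Z_s\,ds .
\]
Let $\delta=\|\Delta\xi\|_2$ and $q=\|\Delta\alpha\|_\bH$. Then $\|\Delta X_s\|_2\le\delta+q\sqrt{s-t}$, and \eqref{system} yields $\|\Delta P_t\|_2\le C(\delta+q)$. By \eqref{mon.L} and \eqref{mon.G},
\[
C_{L,a}q^2\le C\delta(\delta+q)+C_G\big(\delta+q\sqrt T\big)^2+C_{L,x}\int_0^T\big(\delta+q\sqrt s\big)^2ds .
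\]
After expanding the squares, this becomes $C_{\dis}\,q^2\le C\delta(\delta+q)$. So $q\le C\delta$, and hence $\|\Delta P_t\|_2\le C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.disp}]
Divide $[0,T]$ into intervals of length at most $\tau(\Lambda_*)$, and work backwards from $T$. Suppose that there is a unique classical solution on $[t,T]$, regular at each time. By Lemma \ref{lem.apriori}, we may apply Proposition \ref{prop.local} and Corollary \ref{cor.unique} on the preceding interval, with terminal cost $U(t,\cdot,\cdot)$ and $\Lambda=\Lambda_*$. The two pieces have the same six derivatives at time $t$, and then by \eqref{ME} the same time derivative. So they form a classical solution on the union of the intervals, which is again unique and regular at each time.
\end{proof}

\section{The Lasry--Lions monotone case}\label{sec.LL}

In this section Assumptions \ref{a.lip} and \ref{a.LL} hold. By Lemma \ref{lem.LLtoD}, so does Assumption \ref{a.fp}.

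\begin{proposition}\label{prop.LL}
There is $C_*<\infty$ such that, for every $t\in[0,T]$ and every classical solution $U$ on $[t,T]$, the function $U(t,\cdot,\cdot)$ satisfies \eqref{mon.LL} and $|D_{xx}U(t,\cdot,\cdot)|\le C_*$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm.LL}]
By Proposition \ref{prop.LL} and Lemma \ref{lem.LLtoD}, if $U$ is a classical solution on $[t,T]$, then $U(t,\cdot,\cdot)$ satisfies \eqref{mon.G} with $C_G=C_*$. Choose $h>0$ with $C_{L,a}-hC_*-\frac{h^2}2C_{L,x}>0$. Apply Theorem \ref{thm.disp} on successive intervals of length at most $h$, working backwards from $T$, and join the pieces as before. Each application is legitimate, because the previous one supplies a regular terminal cost.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.LL}]
\textbf{Step 1: monotonicity.} Let $(X,\alpha,\mu)$ and $(X',\alpha',\mu')$ be the flows of $U$ from $(t,\xi)$ and $(t,\xi')$, where $\xi$ and $\xi'$ have laws $m$ and $m'$. By Lemma \ref{lem.verification},
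\begin{align*}
&\int\big(U(t,x,m)-U(t,x,m')\big)(m-m')(dx)\ge J_\mu(\xi,\alpha)-J_\mu(\xi',\alpha')-J_{\mu'}(\xi,\alpha)+J_{\mu'}(\xi',\alpha')\\
&\qquad=\E\Big[\int_t^T\!\!\int\big(L(\cdot,\mu_s)-L(\cdot,\mu'_s)\big)\,d(\mu_s-\mu_s')\,ds+\int\big(G(\cdot,m_T)-G(\cdot,m_T')\big)\,d(m_T-m_T')\Big]\ge0 .
\end{align*}

\smallskip\noindent
\textbf{Step 2: the gradient bound.} Fix the flow from $(t,\xi)$, and define the $W^0$-adapted random functions
\[
v_s(x)=D_xU(s,x,m_s),\qquad b_s(x)=-D_pH(x,v_s(x),\mu_s),\qquad\ell_s(x)=D_xL(x,b_s(x),\mu_s).
\]
By the envelope theorem, $\ell_s(x)=-D_xH(x,v_s(x),\mu_s)$, so $|\ell|\le C(1+|v|)$. Let $dY_s=b_s(Y_s)\,ds+dB_s$ with $Y_t=x$. By \eqref{adjoint},
\begin{equation}\label{martingale}
v_s(Y_s)+\int_t^s\ell_r(Y_r)\,dr\quad\text{is a martingale.}
\end{equation}
As $v_T=D_xG(\cdot,m_T)$ is bounded, we get $\E|v_s(Y_s)|\le C+C\int_s^T\E|v_r(Y_r)|\,dr$. Gronwall's lemma gives $|D_xU(t,x,m)|\le C$. The same argument applies from any later initial time. Thus $v$ and $\ell$ are bounded by constants that depend only on the data. Since $D_pH$ is Lipschitz, there is also such a constant $C_1$ with
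\[
|b_s(x)-b_s(x')|\le C_1\qquad\text{whenever }|x-x'|\le1 .
\]

\smallskip\noindent
\textbf{Step 3: the Hessian bound.} Let $0<|x-x'|<1$. Let $Y'$ start from $x'$ and solve the same equation as $Y$, with the same $W^0$, but with $W$ replaced by its reflection
\[
dW'_s=\big(\Id-2\,e_se_s^\top1_{\{s<\varsigma\}}\big)\,dW_s,\qquad e_s=\frac{Y_s-Y_s'}{R_s},\qquad R_s=|Y_s-Y'_s| .
\]
Here $\varsigma$ is the minimum of $T$ and the first time at which $R$ reaches $0$ or $1$. The coefficients are locally Lipschitz away from $R=0$, so the pair $(Y,Y')$ is well defined. By L\'evy's theorem, $(W',W^0)$ is a Brownian motion in the same filtration. Hence \eqref{martingale} also holds for $Y'$.

The common noise cancels in $Y-Y'$, and the remaining noise is parallel to $e$. So before time $\varsigma$,
\[
dR_s=e_s\cdot\big(b_s(Y_s)-b_s(Y'_s)\big)\,ds+2\sqrt2\,e_s\cdot dW_s .
\]
Let $\phi(r)=1-\exp(-\lambda r)$ with $4\lambda=C_1+1$, and let $\kappa=\lambda\exp(-\lambda)$. On $[0,1]$ we have $4\phi''+C_1\phi'\le-\kappa$ and $\kappa r\le\phi(r)\le\lambda r$. It\^o's formula gives $\E\phi(R_\varsigma)+\kappa\,\E[\varsigma-t]\le\phi(|x-x'|)$, and therefore
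\[
\E[R_\varsigma]+\E[\varsigma-t]\le\exp(\lambda)\,|x-x'| .
\]
Next, $|v_\varsigma(Y_\varsigma)-v_\varsigma(Y'_\varsigma)|\le CR_\varsigma$. This is trivial if $R_\varsigma=0$, follows from the bound on $v$ if $R_\varsigma=1$, and follows from the bound on $D_{xx}G$ if $\varsigma=T$. Stopping the two martingales \eqref{martingale} at $\varsigma$, we conclude that
\[
|D_xU(t,x,m)-D_xU(t,x',m)|\le C\,\E[R_\varsigma]+2\|\ell\|_\infty\,\E[\varsigma-t]\le C_*|x-x'| .\qedhere
\]
\end{proof}

\end{document}
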